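\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\esssup}{esssup}

\title{Quenched limit theorems for expanding on average cocycles
without a scaling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the scaling condition from the quenched limit theorems of
Dragi\v cevi\'c and Sedro for expanding on average cocycles. Over an arbitrary
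ergodic base, the central limit theorem holds if and only if the normalized
Birkhoff sums are tight. For aperiodic observables it is also equivalent to the
local central limit theorem. The large deviations theorem holds for every
non-degenerate observable with integrable $BV$ norm, even when the central limit
theorem fails. For independent maps we obtain the central limit theorem under a
second logarithmic moment, and this exponent is optimal.
\end{abstract}

\section{Introduction}

Buzzi~\cite{Buzzi} proved that random Lasota--Yorke maps which are covering and
expand on average have exponential decay of correlations along almost every
realization, and he asked about limit theorems. The obstacle is the random
constant in the decay estimate. It grows subexponentially along orbits of the
driving system, but in general not even its logarithm is integrable. The aim of
this paper is to determine which observables satisfy the limit theorems when
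nothing more is known about this constant.

\subsection{Limit theorems under non-uniform decay of correlations}

When the decay is uniform, the spectral method of~\cite{DFGV} gives a quenched
central limit theorem (CLT), large deviations and a local CLT. Dragi\v cevi\'c
and Sedro~\cite{DS} extended these three results to Buzzi's class. They assume
that the transfer operator cocycle is $\PP$-continuous, which in practice means
countably many maps, and that the observable satisfies the \emph{scaling
condition}
\begin{equation}\label{scaling}
\esssup_\omega K(\omega)^2\|\psi_\omega\|_{BV}<\infty ,
\end{equation}
where $K$ comes from the multiplicative ergodic theorem. Dragi\v cevi\'c,
Hafouta and Sedro~\cite{DHS} proved an almost sure invariance principle under a
condition of the same type. They also showed, on an example of Buzzi, that the
asymptotic variance may fail to exist without it. They left open the problem of
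describing the observables that satisfy limit theorems, even in that example.

Other approaches replace \eqref{scaling} by quantitative information on the
environment. Kifer's inducing scheme~\cite{K98} needs integrability conditions
involving return times. Hafouta~\cite{H1,H2} treats non-uniformly expanding maps
under mixing and moment assumptions on the base. Cui and Lepp\"anen~\cite{CL}
consider independent convex maps. Ben Ovadia and Hafouta~\cite{BH} deduce
quenched local limit theorems from annealed estimates for the skew product and
the two-point motion; see also~\cite{ANV} for the CLT. The closest CLT to ours is
due to Auer~\cite{Auer}. For exponential mixing of all orders he needs only
log-integrable random constants, provided the observables and the composition
operators are uniformly bounded. All these results give sufficient conditions.

Large deviations for smooth random expanding maps and random subshifts can be
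obtained from the thermodynamic formalism~\cite{K96,K08}. For piecewise monotone
maps such a formalism is developed in~\cite{AFGV}, under quantitative covering
assumptions that we do not make.

\subsection{Main contributions of the present paper}

We give necessary and sufficient conditions for the CLT and the local CLT, and
we prove large deviations with no condition linking the observable to the decay
of correlations. The base is an arbitrary invertible ergodic system, and
$\PP$-continuity is not assumed.

The main new estimate is Theorem~\ref{gauss}, a Gaussian upper bound for the
characteristic function on a fixed neighborhood of the origin. It holds for
every observable, including those of infinite variance. Instead of perturbing an
eigenvalue uniformly in $\omega$, we follow the $L^1$ norm along the twisted
cocycle. This norm never increases, so bad times do no harm. At typical times we
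compute its loss to second order.

For large deviations we perturb the second exterior power of the cocycle, a
device familiar from random matrix products (compare~\cite{Ruelle}). We also use
Gordin's martingale decomposition~\cite{Gordin} in its non-autonomous form
(see~\cite{K98,CR,DHS}) and a zero--infinity law of Tanny~\cite{Tanny}.
Step-by-step contraction of twisted operators has been used to prove local limit
theorems under uniform hypotheses; see~\cite{DH,HPW} and the references there.

\subsection{Statement of main theorems}

Let $\sigma$ be an invertible ergodic measure-preserving map of a probability
space $(\Omega,\mathcal F,\PP)$. Let $T_\omega$ be non-singular maps of a
probability space $(X,\mathcal G,m)$, jointly measurable in $(\omega,x)$, with
transfer operators $\L_\omega$. Put
$T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$ and define
$\L_\omega^n$ in the same way. We write $\|\cdot\|$ for the $BV$ norm and for
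the associated operator norm.

Throughout, the cocycle is \emph{mixing} in the sense of
Definition~\ref{mixing}. This class contains the good cocycles
of~\cite{Buzzi,DS}. A mixing cocycle has equivariant probability measures
$d\mu_\omega=v_\omega\,dm$, and $\E_\omega$ denotes integration against
$\mu_\omega$. The measure $d\mu=d\mu_\omega\,d\PP$ is invariant under
$\tau(\omega,x)=(\sigma\omega,T_\omega x)$.

An \emph{observable} is a measurable $\psi\colon\Omega\times X\to\R$ such that
$\psi_\omega=\psi(\omega,\cdot)$ satisfies
\begin{equation}\label{obs}
\log^+\|\psi_\omega\|\in L^1(\PP),\qquad \E_\omega\psi_\omega=0\quad\text{a.s.}
\end{equation}
Let $S_n=\sum_{j<n}\psi_{\sigma^j\omega}\circ T_\omega^j$, and set
\begin{equation}\label{chi}
g_\omega=\sum_{k\ge1}\L^k_{\sigma^{-k}\omega}
(\psi_{\sigma^{-k}\omega}v_{\sigma^{-k}\omega}),\qquad
\chi_\omega=\frac{g_\omega}{v_\omega},\qquad M=\psi+\chi-\chi\circ\tau ,
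\end{equation}
with $0/0=0$. We will see that these are well defined and that, almost surely,
\begin{equation}\label{Sigma}
\Sigma^2:=\int M^2\,d\mu=\liminf_{n\to\infty}\frac1n\E_\omega S_n^2
\in[0,\infty].
\end{equation}

\begin{theorem}[Central Limit Theorem]\label{CLT}
For every observable the following are equivalent.
\begin{enumerate}
\item[(i)] For $\omega$ in a set of positive measure, the laws of $S_n/\sqrt n$
under $\mu_\omega$ are tight.
\item[(ii)] $\Sigma^2<\infty$, and for a.e.\ $\omega$ these laws converge to
$\mathcal N(0,\Sigma^2)$.
\item[(iii)] $M\in L^2(\mu)$, and for a.e.\ $\omega$ and every $\epsilon>0$,
\[
\mu_{\sigma^n\omega}\big(|\chi_{\sigma^n\omega}|>\epsilon\sqrt n\big)\to0 .
\]
\end{enumerate}
They hold if $\E_\omega S_n^2=O(n)$ on a set of positive measure, and the lower
limit in \eqref{Sigma} is then a limit.

Whenever $\Sigma^2<\infty$, the convergence in (ii) holds a.s.\ along a set of
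integers of density one. If $\Sigma^2=\infty$, then a.s.\
$\sup_{y}\mu_\omega(|S_n-y|\le R\sqrt n)\to0$ for every $R>0$.
\end{theorem}

\begin{theorem}[Large Deviations Theorem]\label{LDT}
Let $\psi$ be an observable with $\|\psi_\omega\|_\infty\in L^1(\PP)$ and
$0<\Sigma^2\le\infty$. Then there are $\epsilon_0>0$ and a non-random function
$c$ on $(-\epsilon_0,\epsilon_0)$ such that, for a.e.\ $\omega$,
\[
\lim_{n\to\infty}\frac1n\log\mu_\omega(S_n>n\epsilon)=-c(\epsilon),
\qquad 0<\epsilon<\epsilon_0 .
\]
The function $c$ is continuous and strictly convex, and its minimum is $c(0)=0$.
\end{theorem}

We call $\psi$ \emph{aperiodic} if, for a.e.\ $\omega$ and every compact
$I\subset\R\setminus\{0\}$,
\begin{equation}\label{ap}
\sqrt n\int_I|\E_\omega e^{itS_n}|\,dt\to0 .
\end{equation}
This is implied by the aperiodicity condition of~\cite{DS}, which asks for
exponential decay of the norms of the twisted operators. Let $\mathfrak n$ be
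the density of $\mathcal N(0,\Sigma^2)$.

\begin{theorem}[Local Central Limit Theorem]\label{LCLT}
Let $\psi$ be an aperiodic observable with $0<\Sigma^2<\infty$. For a.e.\
$\omega$ and every bounded interval $J$,
\begin{equation}\label{LLTgen}
\sup_{y\in\R}\Big|\sqrt n\,\mu_\omega(y+S_n\in J)
-|J|\,\E_{\sigma^n\omega}\,
\mathfrak n\Big(\frac{y+\chi_{\sigma^n\omega}}{\sqrt n}\Big)\Big|\to0 .
\end{equation}
The classical statement
\begin{equation}\label{LLT}
\sup_{y\in\R}\Big|\sqrt n\,\mu_\omega(y+S_n\in J)
-\frac{|J|}{\Sigma\sqrt{2\pi}}\,e^{-y^2/(2n\Sigma^2)}\Big|\to0
\end{equation}
holds for a.e.\ $\omega$ and all $J$ if and only if the equivalent conditions of
Theorem~\ref{CLT} hold.
\end{theorem}

Under \eqref{scaling} the asymptotic variance exists and is
finite~\cite[Section~4.1]{DS}. Theorems~\ref{CLT}--\ref{LCLT} therefore contain
the three main theorems of~\cite{DS}, where the last two are understood with
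$\Sigma^2>0$, as in their proofs. For independent maps the criterion can be
checked on a single step.

\begin{theorem}[Independent maps]\label{IID}
Let $\sigma$ be a two-sided Bernoulli shift over an arbitrary alphabet, and let
$T_\omega$ depend only on $\omega_0$. Suppose that
\[
\log\|\L_\omega\|\in L^2(\PP)\qquad\text{and}\qquad
\|\psi_\omega\|\le b(\omega_0)\ \text{ with } b\in L^2 .
\]
Then the equivalent conditions of Theorem~\ref{CLT} hold. In neither assumption
can $L^2$ be replaced by $\bigcap_{p<2}L^p$.
\end{theorem}

In Example~\ref{tower} we make Theorem~\ref{CLT} explicit for Buzzi's example.
This answers the question of~\cite{DHS} for the three limit theorems above and
uniformly bounded $BV$ observables. We do not obtain rates or almost sure
invariance principles, and, unlike~\cite{Auer}, we do not treat invertible
hyperbolic maps.

\section{Preliminaries}

\subsection{Tempered random variables}

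A measurable $K\colon\Omega\to[0,\infty)$ is \emph{tempered} if
$\log^+K(\sigma^n\omega)=o(|n|)$ a.s.\ as $n\to\pm\infty$. This holds when
$\log^+K\in L^1$. Sums, products and shifts of tempered variables are tempered.
So is $\sum_{k\ge0}e^{-\epsilon k}K\circ\sigma^{-k}$ for $\epsilon>0$, because
$K(\sigma^n\omega)=O(e^{\eta|n|})$ for every $\eta>0$.

\begin{lemma}\label{temp}
\begin{enumerate}
\item[(a)] If $1\le K<\infty$ and $K\circ\sigma\le ZK$ with $\log^+Z\in L^1$,
then $K$ is tempered.
\item[(b)] Let $q_n\ge0$ be measurable, with $q_0=1$, $\log^+q_1\in L^1$ and
$q_{n+k}\le q_n\cdot q_k\circ\sigma^n$. If $\int\log q_N\,d\PP<0$ for some $N$,
then there are $\kappa>0$ and a tempered $K$ such that
$q_n(\omega)\le K(\sigma^n\omega)e^{-\kappa n}$ for all $n\ge0$, almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\log K\circ\sigma-\log K$ has integrable positive part, so its
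forward and backward Birkhoff averages converge a.s.\ in $[-\infty,\infty)$.
They telescope, so they tend to $0$ in probability. Hence the limits are $0$.

(b) By Kingman's theorem for $\sigma^{-1}$, the variable
$K(\omega)=\sup_{n\ge0}e^{\kappa n}q_n(\sigma^{-n}\omega)$ is a.s.\ finite for
small $\kappa>0$. It satisfies $K\circ\sigma\le\max(1,e^\kappa q_1)K$, so (a)
applies.
\end{proof}

We will use two classical facts about ergodic systems.
\begin{itemize}
\item (Tanny~\cite{Tanny}) If $Y\ge0$ is finite and measurable, then
$\limsup_nY(\sigma^n\omega)/n$ is either a.s.\ $0$ or a.s.\ $\infty$.
\item (Atkinson~\cite{Atk}) If $Y\in L^1$ has mean zero, then
$\liminf_n|\sum_{j<n}Y(\sigma^j\omega)|=0$ a.s.
\end{itemize}

\subsection{Cocycles expanding on average}

Let $\var$ be a $[0,\infty]$-valued seminorm on the complex space $L^1(m)$, with
$\var\bar f=\var f$. Put $BV=\{f:\var f<\infty\}$ and
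$\|f\|=\|f\|_1+\var f$. We need only the following consequences of the axioms
(V1)--(V9) of~\cite{DS}.
\begin{enumerate}
\item[(B1)] There is $C_0\ge1$ with $\|f\|_\infty\le C_0\|f\|$ and
$\|fh\|\le C_0\|f\|\|h\|$.
\item[(B2)] If $f\in BV$ is real and $H\in C^1(\R,\mathbb C)$, then
$\var(H\circ f)\le\sup_{|u|\le\|f\|_\infty}|H'(u)|\var f$.
\item[(B3)] $BV$ is dense in $L^1$, and its closed unit ball is compact in
$L^1$.
\end{enumerate}
In particular $\|1\|=1$. By (B3), $L^1$ is separable and $\var$ is lower
semicontinuous on it. So the norm of an $L^1$-continuous operator on $BV$, or on
\[
BV^0=\Big\{f\in BV:\int f\,dm=0\Big\},
\]
is a supremum over a fixed countable set. This makes all the norms below
measurable in $\omega$. Put $C(\omega)=\|\L_\omega\|\ge1$ and
$r_n(\omega)=\|\L^n_\omega|_{BV^0}\|$.

\begin{definition}\label{mixing}
The cocycle is \emph{mixing} if $\log C\in L^1(\PP)$ and
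$\lim_n\frac1n\log r_n<0$ a.s.
\end{definition}

By Kingman's theorem the limit exists and equals
$\inf_n\frac1n\int\log r_n\,d\PP=\lim_n\frac1n\int\log r_n\,d\PP$.

The \emph{good} cocycles of~\cite{Buzzi} satisfy $\log C\in L^1$ and the
following two conditions.
\begin{enumerate}
\item[(G1)] For some $N$,
$\var\L^N_\omega f\le\alpha(\omega)\var f+\beta(\omega)\|f\|_1$, where
$\log^+\alpha,\log^+\beta\in L^1$ and $\int\log\alpha\,d\PP<0$.
\item[(G2)] For every $a>0$, a.e.\ $\omega$ and every large $n$, there is
$\gamma>0$ such that $\L^n_\omega f\ge\gamma\|f\|_1$ whenever $f\ge0$ and
$\var f\le a\|f\|_1$.
\end{enumerate}
For $\PP$-continuous cocycles the next statement is in~\cite[Section~2.3]{DS}.
We give a direct proof by a standard coupling argument.

\begin{proposition}
Every good cocycle is mixing.
\end{proposition}

\begin{proof}
It suffices to show that the constant $\lim\frac1n\log r_n$ is negative on a set
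of positive measure. The map $\sigma^N$ has finitely many ergodic components,
and $\log\alpha$ has negative mean on one of them. Passing to it, we may assume
$N=1$. Iterating (G1) and using Birkhoff's theorem for $\sigma^{-1}$, we find
$\kappa>0$ and a finite measurable $A$ with
\[
\var\L_\omega^nf\le A(\sigma^n\omega)\big(e^{-\kappa n}\var f+\|f\|_1\big).
\]
Choose $a$ with $\PP(A\le a/4)>0$. By (G2) there are $n_*$ with
$ae^{-\kappa n_*}\le1$, a number $\gamma\in(0,\frac12]$ and a set
$G\subset\{A\le a/4\}$ of positive measure with the following property: if
$\omega\in G$, $f\ge0$ and $\var f\le4a\|f\|_1$, then
$\L_\omega^{n_*}f\ge\gamma\|f\|_1$.

Let $\|f\|_*=\max(\|f\|_1,a^{-1}\var f)$. Take $n\ge n_*$ and $\omega$ with
$\omega,\sigma^n\omega\in G$, and a real $f\in BV^0$ with $\|f\|_*\le1$. Then
$\var\L^n_\omega f\le a/2$. By (B2) and lower semicontinuity,
$\var f^\pm\le\var f\le a$. If $\|f\|_1\ge\frac12$, then
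$\|f^\pm\|_1=\|f\|_1/2\ge\frac14$. Hence
$\L^{n_*}_\omega f^\pm\ge\gamma\|f\|_1/2$, and so
$\|\L^n_\omega f\|_1\le1-\gamma$. This bound is trivial if $\|f\|_1<\frac12$.
Thus $\|\L^n_\omega f\|_*\le1-\gamma$.

Apply this between every $n_*$-th visit to $G$, separately to real and imaginary
parts. These visits have positive frequency, which proves the claim.
\end{proof}

\begin{example}[Lasota--Yorke cocycles]
Let $T$ be a piecewise monotone interval map with $N(T)$ branches. The usual
estimate of the variation on each branch gives
\[
\|\L_T\|\le1+\var(1/|T'|)+3N(T)/\operatorname{essinf}|T'| .
\]
Buzzi's random Lasota--Yorke maps are good, and his hypotheses include
$\log^+$-integrability of the last two terms. For the maps, Theorem~\ref{IID}
only asks that these two logarithms be square integrable.
\end{example}

From now on the cocycle is mixing. Lemma~\ref{temp}(b) gives $\kappa>0$ and a
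tempered $K$ with
\begin{equation}\label{decay}
r_n(\omega)\le K(\sigma^n\omega)e^{-\kappa n}.
\end{equation}
Consecutive terms of the sequence $\L^n_{\sigma^{-n}\omega}1$ differ by
$\L^n_{\sigma^{-n}\omega}(\L_{\sigma^{-n-1}\omega}1-1)$. The sequence therefore
converges in $BV$ to a probability density $v_\omega$, with
$\L_\omega v_\omega=v_{\sigma\omega}$ and
\begin{equation}\label{vbound}
1\le\|v_\omega\|\le1+2\sum_{n\ge0}r_n(\sigma^{-n}\omega)C(\sigma^{-n-1}\omega).
\end{equation}
By Lemma~\ref{temp}(a), $\|v_\omega\|$ is tempered. Also
$\sup_n\|\L^n_{\sigma^{-n}\omega}\|<\infty$, so Kingman's theorem gives
\begin{equation}\label{top}
\frac1n\int\log\|\L^n_\omega\|\,d\PP\to0 .
\end{equation}

The measure $\mu$ is ergodic. Indeed, let $E=\tau^{-1}E$, with fibers
$E_\omega$. Then $\mu_\omega(E_\omega)$ is a.s.\ a constant $p$, and for
$f\in BV$,
\[
\int_{E_\omega}f\,d\mu_\omega
=\int_{E_{\sigma^n\omega}}\L^n_\omega(fv_\omega)\,dm\to p\,\E_\omega f .
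\]
By density $1_{E_\omega}=p$ holds $\mu_\omega$-a.e., so $p\in\{0,1\}$.

\subsection{The martingale decomposition}

\begin{lemma}\label{mart}
The series in \eqref{chi} converges in $BV^0$, $\|g_\omega\|$ is tempered, and
\begin{equation}\label{grec}
\L_\omega(g_\omega+\psi_\omega v_\omega)=g_{\sigma\omega}.
\end{equation}
For a.e.\ $\omega$ we have $g_\omega=\chi_\omega v_\omega$ and
$\chi_\omega,M_\omega\in L^2(\mu_\omega)$. Moreover,
$\E_\omega(M_\omega\cdot h\circ T_\omega)=0$ for every bounded $h$.
\end{lemma}

\begin{proof}
Let $\gamma_k$ be the $k$-th term of the series. By \eqref{obs} and
\eqref{decay},
\[
\|\gamma_k\|\le C_0K(\omega)e^{-\kappa k}
\|\psi_{\sigma^{-k}\omega}\|\,\|v_{\sigma^{-k}\omega}\| .
\]
This gives convergence, temperedness and \eqref{grec}. By positivity,
$|\gamma_k|\le\|\psi_{\sigma^{-k}\omega}\|_\infty v_\omega$. Hence $g_\omega$
vanishes where $v_\omega$ does, and
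\[
\E_\omega(\gamma_k/v_\omega)^2
\le\|\psi_{\sigma^{-k}\omega}\|_\infty\|\gamma_k\|_1
\]
decays exponentially in $k$. So $\chi_\omega\in L^2(\mu_\omega)$, and then
$M_\omega\in L^2(\mu_\omega)$. Finally, \eqref{grec} says that
$\L_\omega(M_\omega v_\omega)=0$.
\end{proof}

Put $V(\omega)=\E_\omega M_\omega^2$ and $W(\omega)=\E_\omega\chi_\omega^2$.
Both are a.s.\ finite, neither need be integrable, and $\Sigma^2=\int V\,d\PP$.

\section{Twisted transfer operator cocycles}

For $\theta\in\mathbb C$ let
$\L^\theta_\omega f=\L_\omega(e^{\theta\psi_\omega}f)$, and let
$\L^{\theta,n}_\omega$ be the corresponding products. Then
$\int\L^{\theta,n}_\omega f\,dm=\int e^{\theta S_n}f\,dm$. By (B1) and (B2),
$\theta\mapsto\L_\omega^\theta$ is norm continuous and
\begin{equation}\label{twnorm}
\|\L^\theta_\omega\|\le C_0C(\omega)
e^{|\operatorname{Re}\theta|\|\psi_\omega\|_\infty}(1+|\theta|\|\psi_\omega\|).
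\end{equation}
For real $t$, (B2) also gives
\begin{equation}\label{taylor}
\|e^{it\psi_\omega}-1\|\le|t|\|\psi_\omega\|,\qquad
\|e^{it\psi_\omega}-1-it\psi_\omega\|\le C_0t^2\|\psi_\omega\|^2 .
\end{equation}

\subsection{Imaginary twists and a Gaussian bound}

This subsection is devoted to the following estimate.

\begin{theorem}\label{gauss}
Let $\psi$ be any observable and let $0<s<\Sigma^2\le\infty$. There is
$\delta_s>0$ such that, for a.e.\ $\omega$ and all $n\ge n_0(\omega,s)$,
\[
|\E_\omega e^{itS_n}|\le\|\L^{it,n}_\omega v_\omega\|_1\le e^{-snt^2/2},
\qquad|t|\le\delta_s .
\]
\end{theorem}

We first compute the loss of $L^1$ norm in one step. For $0<\eta\le\frac12$ let
\[
V_\eta(\omega)=\inf\Big\{\frac2{t^2}
\Big(1-\frac{\|\L^{it}_\omega f\|_1}{\|f\|_1}\Big):\
0<|t|\le\eta,\ \|f-v_\omega-itg_\omega\|_1\le\eta|t|\Big\}.
\]
This function is non-negative and increases as $\eta$ decreases. It is
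measurable because $L^1$ is separable.

\begin{lemma}\label{loss}
Almost surely, $\lim_{\eta\to0}V_\eta\ge V$.
\end{lemma}

\begin{proof}
Choose $t_k\to0$ and $f_k=v_\omega+it_kg_\omega+o(t_k)$ in $L^1$ along which the
expression in the infimum tends to $\lim_\eta V_\eta(\omega)$. By \eqref{grec},
\[
f_k':=\L^{it_k}_\omega f_k=v_{\sigma\omega}+it_kg_{\sigma\omega}+o(t_k)
\quad\text{in }L^1 .
\]
Along a subsequence both expansions hold $m$-a.e. Let $\varphi_k$ and
$\varphi_k'$ be the principal arguments of $f_k$ and $f'_k$, with $\arg0=0$.
Then $\varphi_k/t_k\to\chi_\omega$ a.e.\ on $\{v_\omega>0\}$, and
$\varphi'_k/t_k\to\chi_{\sigma\omega}$ a.e.\ on $\{v_{\sigma\omega}>0\}$. Since
$\|f_k'\|_1=\int e^{-i\varphi'_k}f'_k\,dm$, duality gives
\[
\|f_k\|_1-\|f_k'\|_1=\int|f_k|
\big(1-\cos(t_k\psi_\omega+\varphi_k-\varphi'_k\circ T_\omega)\big)\,dm .
\]
The integrand is non-negative. As $T_\omega$ maps $\mu_\omega$ to
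$\mu_{\sigma\omega}$, the integrand multiplied by $2/t_k^2$ tends to
$v_\omega M_\omega^2$ a.e.\ on $\{v_\omega>0\}$. Since $\|f_k\|_1\to1$, Fatou's
lemma concludes the proof.
\end{proof}

Next we show that the twisted orbit of $v_\omega$ has the form required in the
definition of $V_\eta$. A subscript $j$ on $\L$, $\psi$, $v$, $g$ or $K$ stands
for $\sigma^j\omega$. For real $t$ put
\[
f_j=\L^{it,j}_\omega v_\omega,\qquad c_j=\int f_j\,dm,\qquad
u_j=\|f_j\|_1,\qquad w_j=v_j+itg_j .
\]
Then $|c_j|\le u_j$ and $u_{j+1}\le u_j\le u_0=1$. The sequence $u_j$ may drop
abruptly, so we measure errors against
\[
U_j=\max_{0\le k\le j}e^{-\epsilon(j-k)}u_k ,
\]
where $\epsilon>0$ is fixed in the next lemma. Note that
\begin{equation}\label{U}
U_{j+1}=\max(e^{-\epsilon}U_j,u_{j+1})\le U_j,\qquad
U_k\le e^{\epsilon(j-k)}U_j\quad(k\le j).
\end{equation}

\begin{lemma}\label{shape}
There are $\epsilon>0$, $\delta\in(0,1]$ and a tempered $K$ such that, for a.e.\
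$\omega$, all $|t|\le\delta$ and all $j\ge0$,
\[
\|f_j-c_jw_j\|\le K_j\,|t|\,(|t|+e^{-\epsilon j})\,U_j .
\]
\end{lemma}

\begin{proof}
In this proof $K$ is a tempered variable, independent of $t$, which may change
from line to line.

\emph{Step 1: an a priori bound.} Let $\Pi f=f-\int f\,dm$, and consider the
cocycle $Q^t_\omega=\Pi\L^{it}_\omega|_{BV^0}$ on $BV^0$. The functions
$q_n=\sup_{|t|\le\delta}\|Q^{t,n}_\omega\|$ are submultiplicative, and
$\log^+q_1\in L^1$ by \eqref{twnorm}. They decrease to $r_n$ as
$\delta\downarrow0$. Fix $N$ with $\int\log r_N\,d\PP<0$. By monotone
convergence, $\int\log q_N\,d\PP<0$ for some $\delta\in(0,1]$.
Lemma~\ref{temp}(b) then gives $\epsilon>0$ with
\[
r_n(\omega)\le q_n(\omega)\le K(\sigma^n\omega)e^{-3\epsilon n}.
\]
By \eqref{U}, for every tempered $K$ there is a tempered $K'$ such that
\begin{equation}\label{sum}
\sum_{k\le j}e^{-3\epsilon(j-k)}K_kU_k\le K'_jU_j,\qquad
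e^{-3\epsilon j}K_0\le K'_je^{-\epsilon j}U_j .
\end{equation}
We have
$\Pi f_{j+1}=Q^t_{\sigma^j\omega}\Pi f_j+c_j\,\Pi\L^{it}_j1$. Iterating this
identity and using \eqref{twnorm} and \eqref{sum}, we get
$\|\Pi f_j\|\le K_jU_j$. Hence $d_j:=f_j-c_jw_j$, which lies in $BV^0$,
satisfies
\begin{equation}\label{apriori}
\|d_j\|\le K_jU_j .
\end{equation}

\emph{Step 2: bootstrap.} By \eqref{grec},
\[
\L^{it}_jw_j-w_{j+1}
=\L_j\big((e^{it\psi_j}-1-it\psi_j)v_j+it(e^{it\psi_j}-1)g_j\big),
\]
and by \eqref{taylor} this has norm at most $K_jt^2$. Put
\[
z_j=c_j(\L^{it}_jw_j-w_{j+1})+(\L_j^{it}-\L_j)d_j,\qquad\text{so that}\quad
\|z_j\|\le K_j\big(t^2U_j+|t|\|d_j\|\big).
\]
Then $f_{j+1}=c_jw_{j+1}+\L_jd_j+z_j$. Integration gives
$c_{j+1}=c_j+\int z_j\,dm$, and therefore
\[
d_{j+1}=\L_jd_j+\Big(z_j-w_{j+1}\int z_j\,dm\Big),\qquad d_0=-itg_0 .
\]
The term in brackets lies in $BV^0$.

Suppose that $\|d_j\|\le K_j\rho U_j$ for all $j$, where $\rho\in\{1,|t|\}$. The
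bracket then has norm at most $K_j|t|\rho U_j$. Iterating the recursion and
using \eqref{sum}, we get
\[
\|d_j\|\le K_j|t|(\rho+e^{-\epsilon j})U_j .
\]
By \eqref{apriori} we may take $\rho=1$. The resulting bound allows us to take
$\rho=|t|$, and this gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Take $\epsilon,\delta,K$ from Lemma~\ref{shape}, and enlarge $K$ so that
$K(\omega)\ge\|g_\omega\|$. By Lemma~\ref{loss} and monotone convergence, there
are $\eta\le\frac12$ and $R\ge1$ such that
\[
Y=1_{\{K\le R\}}\min(V_\eta,R)\qquad\text{satisfies}\qquad\int Y\,d\PP>s .
\]
Choose $\delta_s\le\min(\delta,\eta)$ and $j_0$ such that
\[
R\delta_s^2\le2\epsilon,\qquad R\delta_s\le\tfrac12,\qquad
2Re^\epsilon(\delta_s+e^{-\epsilon j_0})\le\eta .
\]
We claim that
\begin{equation}\label{step}
U_{j+1}\le e^{-t^2Y(\sigma^j\omega)/2}\,U_j\qquad
\text{for }0<|t|\le\delta_s,\ j\ge j_0 .
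\end{equation}
If $K_j>R$, this is \eqref{U}. So let $K_j\le R$. The factor in \eqref{step} is
at least $e^{-\epsilon}$. By \eqref{U} it is therefore enough to bound
$u_{j+1}$, and we may assume $u_j>e^{-\epsilon}U_j$. Lemma~\ref{shape} then
gives
\[
\|f_j-c_jw_j\|_1\le\tfrac12\eta|t|u_j\le\tfrac14u_j .
\]
Since $\|w_j\|_1\le\frac32$, it follows that $u_j\le2|c_j|$. Hence
$\|f_j/c_j-w_j\|_1\le\eta|t|$. By the definition of $V_\eta$,
\[
u_{j+1}\le\big(1-\tfrac12t^2V_\eta(\sigma^j\omega)\big)u_j ,
\]
which proves \eqref{step}. Thus
$u_n\le U_n\le\exp\big(-\frac12t^2\sum_{j_0\le j<n}Y(\sigma^j\omega)\big)$.
As $Y$ does not depend on $t$, Birkhoff's theorem completes the proof.
\end{proof}

\subsection{Real twists and regularity of the growth rate}

For real $\theta$ let $Z_n(\omega,\theta)=\E_\omega e^{\theta S_n}$. By Jensen's
inequality, $Z_n\ge1$.

\begin{theorem}\label{pressure}
Let $\psi$ be an observable with $\|\psi_\omega\|_\infty\in L^1(\PP)$. There are
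$\delta>0$ and a convex $C^1$ function $\Lambda$ on $[-\delta,\delta]$ such
that, for a.e.\ $\omega$,
\[
\frac1n\log Z_n(\omega,\theta)\to\Lambda(\theta),\qquad|\theta|\le\delta .
\]
If $\Sigma^2>0$, then $\Lambda(\theta)>0$ for $\theta\ne0$.
\end{theorem}

A bounded operator $L$ on $BV$ acts on the bounded alternating bilinear forms by
$\mathfrak b\mapsto\mathfrak b(L\,\cdot,L\,\cdot)$. Let $\Delta(L)$ be the norm
of this action. It is submultiplicative and at most $\|L\|^2$. Moreover,
\begin{gather}
\Delta(L)\le2\|L\|\,\|L|_{BV^0}\|,\label{D1}\\
\Big\|Lh\int Lf\,dm-Lf\int Lh\,dm\Big\|\le2\Delta(L)\|f\|\|h\|.\label{D2}
\end{gather}
To see \eqref{D1}, take unit vectors $f,h$ with
$|\int h\,dm|\le|\int f\,dm|$. There is a scalar $a$ with $|a|\le1$ and
$h-af\in BV^0$, and $\mathfrak b(Lf,Lh)=\mathfrak b(Lf,L(h-af))$. To see
\eqref{D2}, use the forms
$\mathfrak b(f,h)=\ell(h)\int f\,dm-\ell(f)\int h\,dm$ with $\ell$ in the unit
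ball of $BV^*$.

\begin{lemma}\label{wedge}
Under the assumption of Theorem~\ref{pressure}, there are $\delta\in(0,1]$,
$\kappa>0$ and an a.s.\ finite $B$ such that, for $\theta\in[-\delta,\delta]$
and $n\ge0$,
\[
\Delta(\L^{\theta,n}_\omega)+\Delta(\L^{\theta,n}_{\sigma^{-n}\omega})
\le B(\omega)e^{-2\kappa n}.
\]
\end{lemma}

\begin{proof}
By \eqref{twnorm}, $\tilde C=\sup_{\theta\in[-1,1]}\|\L^\theta_\omega\|\ge1$ is
log-integrable. By \eqref{top} and mixing, there is $N$ with
$\int\log(2\|\L^N_\omega\|r_N)\,d\PP<0$. By monotone convergence, for small
$\delta$ the function
\[
A(\omega)=\delta+\sup_{|\theta|\le\delta}
2\|\L^{\theta,N}_\omega\|\,\|\L^{\theta,N}_\omega|_{BV^0}\|
\]
has an integrable logarithm of negative mean.

Let $n\ge2N$. Cut $\{0,\dots,n-1\}$ into blocks of length $N$ and two shorter
end pieces. Apply \eqref{D1} to the blocks, and average over the $N$ possible
positions of the first block. This gives
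\[
\log\Delta(\L^{\theta,n}_\omega)\le\frac1N\sum_{j=0}^{n-N}\log A(\sigma^j\omega)
+2\sum_{j<N}\log\big(\tilde C(\sigma^j\omega)\tilde C(\sigma^{n-1-j}\omega)\big).
\]
The lemma follows from Birkhoff's theorem for $\sigma$ and for $\sigma^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pressure}]
Keep $\kappa$ from Lemma~\ref{wedge}, and decrease $\delta$ so that
\begin{equation}\label{smalldelta}
2\delta\int\|\psi_\omega\|_\infty\,d\PP<\kappa .
\end{equation}
Define probability densities $h_p$ and positive functionals $\ell_q$ by
\[
h_p=\frac{\L^{\theta,p}_{\sigma^{-p}\omega}v_{\sigma^{-p}\omega}}
{Z_p(\sigma^{-p}\omega,\theta)},\qquad
\ell_q(f)=\frac{\int\L^{\theta,q}_\omega f\,dm}{Z_q(\omega,\theta)} .
\]
They depend on $(\omega,\theta)$ and are continuous in $\theta$. Below, implied
constants may depend on $\omega$, but not on $\theta,p,q$.

\emph{Step 1: convergence.} By \eqref{D2}, Lemma~\ref{wedge} and $Z_n\ge1$,
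\begin{align*}
\|h_{p+1}-h_p\|&\le2B(\omega)e^{-2\kappa p}\|v_{\sigma^{-p}\omega}\|\,
\|\L^\theta_{\sigma^{-p-1}\omega}v_{\sigma^{-p-1}\omega}\|=O(e^{-\kappa p}),\\
\|\ell_{q+1}-\ell_q\|&\le2B(\omega)e^{-2\kappa q}
e^{\|\psi_{\sigma^q\omega}\|_\infty}\|v_\omega\|=O(e^{-\kappa q}).
\end{align*}
For the second line, take $L=\L^{\theta,q}_\omega$ and integrate the function in
\eqref{D2} against $e^{\theta\psi_{\sigma^q\omega}}$. So $h_p\to h_\omega$ in
$BV$, and $\ell_q$ converges in $BV^*$, uniformly in $\theta$.

Since $h_p$ is a probability density,
\[
\ell_q(h_p)\ge a_q:=\exp\Big(-2\delta\sum_{j<q}
\|\psi_{\sigma^j\omega}\|_\infty\Big).
\]
For $q'\ge q$ it follows that $\ell_{q'}(h_p)\ge a_q-O(e^{-\kappa q})$. By
\eqref{smalldelta} the right side is positive for some $q=q(\omega)$. Hence
\begin{equation}\label{lower}
\inf_{p,q,\theta}\ell_q(h_p)>0\qquad\text{a.s.}
\end{equation}

\emph{Step 2: differentiability.} Let
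$F_{p,q}(\omega,\theta)=\ell_q(\psi_\omega h_p)/\ell_q(h_p)$. By positivity,
$|F_{p,q}|\le\|\psi_\omega\|_\infty$. By Step~1, $F_{p,q}$ converges as
$p,q\to\infty$, uniformly in $\theta$, to a function $F$ which is continuous in
$\theta$. Differentiating the product $\L^{\theta,n}_\omega$ gives
\[
\partial_\theta\log Z_n(\omega,\theta)=\sum_{j<n}F_{j,n-j}(\sigma^j\omega,\theta).
\]
Put $\eta_k=\sup_{p,q\ge k}\sup_\theta|F_{p,q}-F|$. Then
$\int\eta_k\,d\PP\to0$ by dominated convergence. For fixed $k$, replacing each
$F_{j,n-j}$ by $F$ changes the sum by at most
$\sum_{j<n}\eta_k(\sigma^j\omega)+o(n)$. Birkhoff's theorem now shows that,
almost surely,
\[
\frac1n\partial_\theta\log Z_n(\omega,\theta)\to\int F(\cdot,\theta)\,d\PP
\]
for all $\theta$ in a countable dense set containing $\pm\delta$. The left side
is non-decreasing in $\theta$ and the right side is continuous, so the
convergence is uniform on $[-\delta,\delta]$. Integrating from $0$ proves the
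first assertion.

\emph{Step 3: positivity.} Fix $\theta\ne0$ and put
$\lambda_\omega=\int e^{\theta\psi_\omega}h_\omega\,dm$. Then
$\log\lambda\in L^1$ and
$\L^\theta_\omega h_\omega=\lambda_\omega h_{\sigma\omega}$. Hence
\[
\prod_{j<n}\lambda_{\sigma^j\omega}=Z_n(\omega,\theta)\,\ell_n(h_\omega).
\]
By Step~1 and \eqref{lower},
$\log Z_n=\sum_{j<n}\log\lambda_{\sigma^j\omega}+O(1)$. In particular
$\Lambda(\theta)=\int\log\lambda\,d\PP$.

We know that $\Lambda\ge0$. Suppose that $\Lambda(\theta)=0$. By Atkinson's
theorem, $Z_n$ is a.s.\ bounded along a subsequence. Since $\E_\omega S_n=0$,
\[
|\theta|\,\E_\omega|S_n|=2\E_\omega(\theta S_n)^+\le2Z_n .
\]
So $|\E_\omega e^{itS_n}|\ge\frac12$ along this subsequence, for all small $t$.
If $\Sigma^2>0$, this contradicts Theorem~\ref{gauss}.
\end{proof}

\section{Limit theorems}

\subsection{Variance}

Fix a typical $\omega$. Let $\mathcal G_j=(T^j_\omega)^{-1}\mathcal G$, which
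decreases with $j$, and let $D_j=M_{\sigma^j\omega}\circ T^j_\omega$. Then $D_j$
is $\mathcal G_j$-measurable, and $\E_\omega(D_j\mid\mathcal G_{j+1})=0$ by
Lemma~\ref{mart}. With $N_n=\sum_{j<n}D_j$ we have
\begin{equation}\label{dec}
S_n+\chi_\omega=N_n+\chi_{\sigma^n\omega}\circ T^n_\omega .
\end{equation}
The last term is $\mathcal G_n$-measurable, so orthogonality gives
\begin{equation}\label{pyth}
\E_\omega(S_n+\chi_\omega)^2=\sum_{j<n}V(\sigma^j\omega)+W(\sigma^n\omega).
\end{equation}
By recurrence, $W(\sigma^n\omega)$ is bounded along a subsequence. Together with
Birkhoff's theorem for $V\ge0$, this proves \eqref{Sigma}.

\subsection{Proof of Theorem~\ref{CLT}}

\begin{lemma}\label{cf}
If $\Sigma^2<\infty$, then for a.e.\ $\omega$ and every $t\in\R$,
\[
\E_\omega e^{itS_n/\sqrt n}-e^{-\Sigma^2t^2/2}\,
\E_{\sigma^n\omega}e^{it\chi_{\sigma^n\omega}/\sqrt n}\to0 .
\]
\end{lemma}

\begin{proof}
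If $\Sigma=0$, then $N_n=0$ and the claim follows from \eqref{dec}. Let
$\Sigma>0$. We use McLeish's theorem~\cite[Theorem~2.3]{McL}: if a martingale
difference array satisfies $\max_j|X_{n,j}|\to0$ in $L^2$ and
$\sum_jX_{n,j}^2\to\Sigma^2$ in probability, then its row sums converge in law
to $\mathcal N(0,\Sigma^2)$.

Take $X_{n,j}=D_{n-j}/\sqrt n$ for $1\le j\le n$. By ergodicity of $\mu$ and
Fubini's theorem, for a.e.\ $\omega$ we have
$\frac1n\sum_{j<n}D_j^2\to\Sigma^2$ $\mu_\omega$-a.e. By Birkhoff's theorem on
$\Omega$, for every integer $R$,
\[
\limsup_n\frac1n\E_\omega\max_{j<n}D_j^2\le\int_{\{|M|>R\}}M^2\,d\mu .
\]
So both conditions hold. Now let $\rho_n\le3$ be $\mathcal G_n$-measurable
probability densities. The martingale property and both conditions persist when
$\mu_\omega$ is replaced by $\rho_n\mu_\omega$ in the $n$-th row.

Apply this with $\rho_n=1$, and with $\rho_n$ proportional to $2+Y_n$, where
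$Y_n$ is real, $\mathcal G_n$-measurable and $|Y_n|\le1$. Subtracting, we get
\[
\E_\omega\big(Y_ne^{itN_n/\sqrt n}\big)-e^{-\Sigma^2t^2/2}\,\E_\omega Y_n\to0 .
\]
Take for $Y_n$ the real and imaginary parts of
$\exp(it\chi_{\sigma^n\omega}\circ T^n_\omega/\sqrt n)$. The lemma follows from
\eqref{dec}, since $\chi_\omega/\sqrt n\to0$.
\end{proof}

Suppose first that $\Sigma^2=\infty$. Theorem~\ref{gauss}, with $s$ arbitrarily
large, gives $\E_\omega e^{itS_n/\sqrt n}\to0$ for all $t\neq0$. Esseen's
concentration inequality states that, with an absolute constant $C_1$,
\[
\sup_y\mu_\omega(|S_n-y|\le R\sqrt n)
\le C_1R\int_{-1/R}^{1/R}|\E_\omega e^{itS_n/\sqrt n}|\,dt .
\]
By dominated convergence, this proves the last assertion of the theorem.

Lemma~\ref{cf} shows that (iii) implies (ii), and (ii) clearly implies (i).
Assume (i). By the previous paragraph, $\Sigma^2<\infty$. So $N_n/\sqrt n$ is
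bounded in $L^2(\mu_\omega)$. By \eqref{dec}, the laws of
$\chi_{\sigma^n\omega}/\sqrt n$ under $\mu_{\sigma^n\omega}$ are then tight for
$\omega$ in a set of positive measure. For $k\ge2$ consider the quantile
\[
Y_k(\omega)=\inf\{y\ge0:\mu_\omega(\chi_\omega^2>y)\le1/k\}<\infty .
\]
Tightness gives $\limsup_nY_k(\sigma^n\omega)/n<\infty$ on a set of positive
measure. By Tanny's theorem, $Y_k(\sigma^n\omega)/n\to0$ a.s.\ for every $k$.
This is (iii).

If $\E_\omega S_n^2=O(n)$ on a set of positive measure, then (i) holds by
Chebyshev's inequality. By \eqref{pyth}, $W(\sigma^n\omega)=O(n)$ on that set.
Tanny's theorem gives $W(\sigma^n\omega)=o(n)$ a.s., and so
$\frac1n\E_\omega S_n^2\to\Sigma^2$.

Finally, the set $\{n:W(\sigma^n\omega)\le\sqrt n\}$ has density one by
Birkhoff's theorem. If $\Sigma^2<\infty$, Lemma~\ref{cf} gives the CLT along
this set. \qed

\subsection{Proof of Theorem~\ref{LDT}}

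We apply the G\"artner--Ellis argument to the function $\Lambda$ of
Theorem~\ref{pressure}. It is convex and $C^1$, and $\Lambda(0)=0$ is its strict
minimum. Hence $\Lambda'(0)=0$ and
$\epsilon_0:=\min(\Lambda'(\delta),-\Lambda'(-\delta))>0$. Put
\[
c(\epsilon)=\sup_{|\theta|\le\delta}\big(\theta\epsilon-\Lambda(\theta)\big).
\]
This function is convex, Lipschitz and non-negative, and $c(0)=0$. For
$|\epsilon|<\epsilon_0$ the supremum is attained exactly where
$\Lambda'(\theta)=\epsilon$. If $c$ were affine on a subinterval, a maximizer
for the midpoint would be a maximizer for both endpoints, which is impossible.
So $c$ is strictly convex on $(-\epsilon_0,\epsilon_0)$.

Let $0<\epsilon<\epsilon_0$. The maximizers are then positive, and Markov's
inequality gives the upper bound.

For the lower bound, take $\epsilon'\in(\epsilon,\epsilon_0)$ and
$\theta\in(0,\delta)$ with $\Lambda'(\theta)=\epsilon'$. Under the probability
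measures $Z_n^{-1}e^{\theta S_n}\mu_\omega$, the normalized logarithmic moment
generating function of $S_n$ tends to $\Lambda(\theta+\cdot)-\Lambda(\theta)$
near $0$. This limit has derivative $\epsilon'$ at $0$. By Markov's inequality,
$S_n/n\to\epsilon'$ in probability under these measures. Returning to
$\mu_\omega$, we obtain
\[
\liminf_n\frac1n\log\mu_\omega(S_n>n\epsilon)
\ge\Lambda(\theta)-\theta\epsilon'=-c(\epsilon').
\]
Let $\epsilon'\downarrow\epsilon$. \qed

\subsection{Proof of Theorem~\ref{LCLT}}

Given Theorem~\ref{gauss}, we can follow the classical Fourier argument. Put
\[
p_n(y)=\E_{\sigma^n\omega}\,\mathfrak n\big((y+\chi_{\sigma^n\omega})/\sqrt n\big).
\]
Let $H$ be continuous and integrable, with compactly supported Fourier transform
$\hat H$. By Fourier inversion,
\begin{multline*}
2\pi\sup_y\big|\sqrt n\,\E_\omega H(y+S_n)-\hat H(0)p_n(y)\big|\\
\le\int_\R\Big|\hat H\Big(\frac t{\sqrt n}\Big)\E_\omega e^{itS_n/\sqrt n}
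-\hat H(0)e^{-\Sigma^2t^2/2}\,
\E_{\sigma^n\omega}e^{it\chi_{\sigma^n\omega}/\sqrt n}\Big|\,dt .
\end{multline*}
Take $s=\Sigma^2/2$ in Theorem~\ref{gauss}. On $|t|\le\delta_s\sqrt n$ the
integrand is at most $2\|\hat H\|_\infty e^{-\Sigma^2t^2/4}$ for large $n$, and
it tends to $0$ pointwise by Lemma~\ref{cf}. So this part of the integral tends
to $0$. The remaining part tends to $0$ by \eqref{ap} and the integrability of
the Gaussian.

For each $\eta>0$ there are functions $H^\pm$ of this kind with
$H^-\le1_J\le H^+$ and $\int(H^+-H^-)<\eta$, for instance the Beurling--Selberg
functions~\cite{Vaaler}. Since $0\le p_n\le\mathfrak n(0)$, we obtain
\eqref{LLTgen}.

The density $\mathfrak n$ is bounded and uniformly continuous. Under (iii) of
Theorem~\ref{CLT} we therefore have
$\sup_y|p_n(y)-\mathfrak n(y/\sqrt n)|\to0$, which gives \eqref{LLT}.
Conversely, summing \eqref{LLT} over $O(\sqrt n)$ unit intervals gives
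$\mu_\omega(|S_n|\le R\sqrt n)\to\int_{-R}^R\mathfrak n$ for every $R$. This
implies (i). \qed

\subsection{Proof of Theorem~\ref{IID}}

Let
$\Gamma_k(\omega)=|\E_\omega(\psi_\omega\cdot\psi_{\sigma^k\omega}\circ T^k_\omega)|$.
Then $\E_\omega S_n^2\le2\sum_{j<n}\sum_{k\ge0}\Gamma_k(\sigma^j\omega)$. By
Birkhoff's theorem and Theorem~\ref{CLT}, it suffices to show that
$\sum_k\Gamma_k\in L^1$.

Choose $N$, $\kappa>0$ and $L>0$ such that
$\xi=\max(\log r_N,-L)+\kappa N$ has mean $-2\eta<0$. Put
$\zeta=\kappa N+\sum_{j<N}\log C\circ\sigma^j$. Both $\xi$ and $\zeta$ lie in
$L^2$ and depend only on $\omega_0,\dots,\omega_{N-1}$. Let
\[
K^+(\omega)=\sup_{n\ge0}e^{\kappa n}r_n(\omega),\qquad
K^-(\omega)=\sup_{n\ge0}e^{\kappa n}r_n(\sigma^{-n}\omega)C(\sigma^{-n-1}\omega).
\]
Cutting time into blocks of length $N$, we get
\[
0\le\log K^+\le\sup_{k\ge0}\sum_{l<k}(\xi\circ\sigma^{lN}+\eta)
+\sum_{k\ge0}(\zeta\circ\sigma^{kN}-\eta k)^+ .
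\]
The first term is the maximum of a random walk with negative drift and square
integrable steps. Such a maximum is integrable, by a theorem of Kiefer and
Wolfowitz~\cite{KW}. The second term is integrable because $\zeta\in L^2$. So
$\log K^+\in L^1$. The same argument in reversed time gives $\log K^-\in L^1$,
and then $\log\|v_\omega\|\in L^1$ by \eqref{vbound}.

We have $\Gamma_0\le C_0^2b(\omega_0)^2$. For $k\ge1$, write
$\Gamma_k=|\int\L_\omega^k(\psi_\omega v_\omega)\psi_{\sigma^k\omega}\,dm|$ and
use $r_k(\omega)\le C(\omega)r_{k-1}(\sigma\omega)$. Together with the trivial
bound, this gives
\[
\Gamma_k\le C_0^2\,b(\omega_0)\,b(\omega_k)
\min\big(1,C(\omega)r_{k-1}(\sigma\omega)\|v_\omega\|\big).
\]
The density $v_\omega$ depends only on the negative coordinates, so
$b(\omega_k)$ is independent of the other factors. For $A\ge1$ we have
$\sum_{k\ge0}\min(1,Ae^{-\kappa k})=O(1+\log A)$. Hence, for a constant $C_2$,
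\[
\sum_{k\ge1}\int\Gamma_k\,d\PP\le C_2\int b(\omega_0)
\big(1+\log C(\omega)+\log K^+(\sigma\omega)+\log\|v_\omega\|\big)\,d\PP .
\]
The product $b\log C$ is integrable by the Cauchy--Schwarz inequality. The last
two logarithms are integrable and independent of $\omega_0$. So the right side
is finite. The optimality of the exponents is shown in Examples~\ref{weights}
and~\ref{stack}. \qed

\subsection{Examples and optimality}

Let $X=[0,1]$, with Lebesgue measure and the usual variation. Write
$x=0.x_1x_2\dots$ in base two and put $\s(x)=1-2x_1$. Let $T_0$ be the doubling
map, which deletes the first digit.

\begin{example}[The moments of the observable]\label{weights}
Let $T_\omega=T_0$ and $\psi_\omega=b(\omega_0)\s$ over a Bernoulli shift, with
$b\ge1$ and $\log b\in L^1$. Then $S_n$ is a weighted sum of independent signs,
and $\Sigma^2=\int b^2\,d\PP$. So the CLT fails if $b\notin L^2$.

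If $b\notin L^1$, the conclusion of Theorem~\ref{LDT} fails too. Fix $R$, and
prescribe the sign $+$ at all times $j<n$ with $b(\omega_j)>R$. This event has
probability $2^{-n\PP(b>R)+o(n)}$, and for large $n$ these terms add up to more
than $n\epsilon$. The rest of the sum is symmetric. Letting $R\to\infty$ gives
$\frac1n\log\mu_\omega(S_n>n\epsilon)\to0$.
\end{example}

\begin{example}[The logarithmic moment]\label{stack}
For $r\ge1$ let $T_r$ insert $r$ extra copies of the first digit. It has two
branches of slope $2^{-r}$, and $\log\|\L_{T_r}\|=r\log2+O(1)$. Let
$\omega_j\in\{0,1,2,\dots\}$ be i.i.d., and let $T_\omega=T_{\omega_0}$. Put
$\xi_j=\omega_j-1_{\{\omega_j=0\}}$, and assume that $\xi_0$ has negative mean.

Let $n_k$ be the first $n$ with $\xi_0+\dots+\xi_{n-1}=-k$. The gaps
$R_k=n_{k+1}-n_k$ are i.i.d.\ and integrable, and $R_0\ge\omega_0$. We have
$T^{n_k}_\omega=T_0^k$, so $r_{n_k}\le2^{1-k}$ and the cocycle is mixing. (It is
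not good, since the maps $T_r$ with $r\ge1$ are not onto.) All the maps commute
with $x\mapsto1-x$, so $\psi=\s$ is centered.

Let $\nu_H$ be the law under which the digits are fair and independent, except
that the first $H+1$ of them coincide. Then $T_{\omega_j}$ maps $\nu_H$ to
$\nu_{(H+\xi_j)^+}$. Hence $v_\omega=1$ on the event that
$\xi_{-1}+\dots+\xi_{-n}\le0$ for all $n$, and this event has positive
probability.

For $n_k\le n<n_{k+1}$, the first digit of $T_\omega^nx$ is $x_{k+1}$. On the
above event we get $\E_\omega S_n^2\ge\sum_{l<k}R_l^2$ for these $n$. If
$\omega_0\notin L^2$, then $\Sigma^2=\infty$ by \eqref{Sigma} and the law of
large numbers. So in this family $\s$ satisfies the CLT if and only if
$\log\|\L_\omega\|\in L^2$.
\end{example}

\begin{example}[Buzzi's example]\label{tower}
We consider the system of~\cite[Appendix~A]{Buzzi} and~\cite[Appendix~A]{DHS},
with a general roof function. Let $(Y,\mathbb Q,S)$ be a two-sided Bernoulli
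shift, and let $h\ge1$ be an integrable, integer-valued function of $y_0$. Let
$\sigma$ be the suspension on $\Omega=\{(y,i):0\le i<h(y)\}$. On the top level
$i=h(y)-1$ we apply $T_0$. On the other levels we apply the map $T_*$ that
deletes the second digit. Both maps preserve $m$.

Let $\var'$ be the sum of the variations over the two open halves of $[0,1]$.
Then
\begin{equation}\label{halves}
\var'\L_{T_*}f\le\tfrac12\var'f,\qquad\var\L_{T_0}f\le\tfrac12\var'f .
\end{equation}
So the cocycle is mixing, with $v_\omega=1$. Let $\psi$ be an observable with
$B=\esssup\|\psi_\omega\|<\infty$, and put
\[
A_i(y)=\sum_{l<i}\int\psi_{(y,l)}\,\s\,dm,\qquad
A^*(y)=\max_{i\le h(y)}|A_i(y)| .
\]
We claim that \emph{the conditions of Theorem~\ref{CLT} hold if and only if}
\begin{equation}\label{crit}
A_{h}\in L^2(\mathbb Q)\qquad\text{and}\qquad
A^*(S^ky)=o(\sqrt k)\quad\mathbb Q\text{-a.s.}
\end{equation}

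By \eqref{chi} and \eqref{halves}, $\|\chi_{(y,0)}\|_\infty\le B$. By
\eqref{grec},
\[
\chi_{(y,i)}=\L_{T_*}^i\chi_{(y,0)}+\sum_{l<i}\L_{T_*}^{i-l}\psi_{(y,l)} .
\]
The operator $\L_{T_*}$ is a contraction of $L^\infty$ and preserves the mean on
each half. By \eqref{halves}, the $l$-th summand differs from
$\s\int\psi_{(y,l)}\s\,dm$ by at most $2^{l-i}B$. Hence
\[
\|\chi_{(y,i)}-A_i(y)\s\|_\infty\le2B .
\]
Since $\s\circ T_*=\s$, the function $M$ is uniformly bounded below the top
level, and $M=A_h\s+O(1)$ on it. So $M\in L^2(\mu)$ if and only if $A_h\in L^2$.
The times $n$ spent in the $k$-th column are asymptotic to
$k\int h\,d\mathbb Q$. So the second half of (iii) is the second half of
\eqref{crit}, and the claim is proved.

If $\psi_{(y,i)}$ depends only on $(y_0,i)$, then by the Borel--Cantelli lemmas
\eqref{crit} reduces to $A^*\in L^2(\mathbb Q)$. Now let $h\notin L^2$. We note
three consequences.
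\begin{itemize}
\item An observable that does not depend on $\omega$ satisfies the CLT if and
only if $\int_0^{1/2}\psi\,dm=0$.
\item Every other observable that does not depend on $\omega$ has
$\Sigma^2=\infty$, and it still satisfies Theorem~\ref{LDT}.
\item Let $\psi=\s$ on the first $\lfloor h/2\rfloor$ levels, $\psi=-\s$ on the
next $\lfloor h/2\rfloor$ levels, and $\psi=0$ elsewhere. Then $A_h=0$ and
$A^*\notin L^2$. So $\Sigma^2<\infty$ but the CLT fails, and the second half of
(iii) cannot be omitted.
\end{itemize}
\end{example}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ANV} R.~Aimino, M.~Nicol and S.~Vaienti, \emph{Annealed and quenched
limit theorems for random expanding dynamical systems}, Probab. Theory Related
Fields 162 (2015), 233--274.

\bibitem{Atk} G.~Atkinson, \emph{Recurrence of co-cycles and random walks},
J. London Math. Soc. (2) 13 (1976), 486--488.

\bibitem{AFGV} J.~Atnip, G.~Froyland, C.~Gonz\'alez-Tokman and S.~Vaienti,
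\emph{Thermodynamic formalism for random weighted covering systems}, Comm. Math.
Phys. 386 (2021), 819--902.

\bibitem{Auer} M.~Auer, \emph{Quenched limit theorems via mixing of all orders
for random dynamical systems}, arXiv:2605.30964.

\bibitem{BH} S.~Ben Ovadia and Y.~Hafouta, \emph{Thermodynamic formalism out of
equilibrium Part III: Local limit theorem and statistical properties},
arXiv:2609.12104.

\bibitem{Buzzi} J.~Buzzi, \emph{Exponential decay of correlations for random
Lasota--Yorke maps}, Comm. Math. Phys. 208 (1999), 25--54.

\bibitem{CR} J.-P.~Conze and A.~Raugi, \emph{Limit theorems for sequential
expanding dynamical systems on $[0,1]$}, Contemp. Math. 430 (2007), 89--121.

\bibitem{CL} H.~Cui and J.~Lepp\"anen, \emph{Exponential loss of memory for
random Lasota--Yorke convex maps with local average expansion},
arXiv:2610.25037.

\bibitem{DH} D.~Dolgopyat and Y.~Hafouta, \emph{Local limit theorems for
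expanding maps}, arXiv:2407.08690.

\bibitem{DFGV} D.~Dragi\v cevi\'c, G.~Froyland, C.~Gonz\'alez-Tokman and
S.~Vaienti, \emph{A spectral approach for quenched limit theorems for random
expanding dynamical systems}, Comm. Math. Phys. 360 (2018), 1121--1187.

\bibitem{DHS} D.~Dragi\v cevi\'c, Y.~Hafouta and J.~Sedro, \emph{A vector-valued
almost sure invariance principle for random expanding on average cocycles},
arXiv:2108.08714.

\bibitem{DS} D.~Dragi\v cevi\'c and J.~Sedro, \emph{Quenched limit theorems for
expanding on average cocycles}, arXiv:2105.00548.

\bibitem{Gordin} M.~I.~Gordin, \emph{The central limit theorem for stationary
processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

\bibitem{H1} Y.~Hafouta, \emph{Explicit conditions for the CLT and related
results for non-uniformly partially expanding random dynamical systems via
effective RPF rates}, arXiv:2208.00518.

\bibitem{H2} Y.~Hafouta, \emph{Spectral methods for limit theorems for random
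expanding transformations}, arXiv:2311.12950.

\bibitem{HPW} Y.~Hafouta, L.~Pathirana and B.~Williams, \emph{Local limit
theorems and Edgeworth expansions for some classes of inhomogeneous Markov
chains}, arXiv:2611.20233.

\bibitem{KW} J.~Kiefer and J.~Wolfowitz, \emph{On the characteristics of the
general queueing process, with applications to random walk}, Ann. Math. Statist.
27 (1956), 147--161.

\bibitem{K96} Y.~Kifer, \emph{Perron--Frobenius theorem, large deviations, and
random perturbations in random environments}, Math. Z. 222 (1996), 677--698.

\bibitem{K98} Y.~Kifer, \emph{Limit theorems for random transformations and
processes in random environments}, Trans. Amer. Math. Soc. 350 (1998),
1481--1518.

\bibitem{K08} Y.~Kifer, \emph{Thermodynamic formalism for random transformations
revisited}, Stoch. Dyn. 8 (2008), 77--102.

\bibitem{McL} D.~L.~McLeish, \emph{Dependent central limit theorems and
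invariance principles}, Ann. Probab. 2 (1974), 620--628.

\bibitem{Ruelle} D.~Ruelle, \emph{Analyticity properties of the characteristic
exponents of random matrix products}, Adv. Math. 32 (1979), 68--80.

\bibitem{Tanny} D.~Tanny, \emph{A zero-one law for stationary sequences},
Z. Wahrsch. Verw. Gebiete 30 (1974), 139--148.

\bibitem{Vaaler} J.~D.~Vaaler, \emph{Some extremal functions in Fourier
analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

\end{thebibliography}
\end{document}
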